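\documentclass[10pt,letterpaper]{article}
\usepackage{fullpage,times,parskip,enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}

\title{Tight bicriteria approximations\\ for Euclidean embeddings with outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An outlier embedding discards some points of a finite metric space and maps the others into $\ell_2$. Suppose that discarding $k$ points suffices for distortion $c$. Chawla and Sheridan showed how to reach distortion $(1+\epsilon)c$ in polynomial time by discarding $O(\epsilon^{-1}k\log^2k)$ points, and asked whether $O(k)$ points suffice when $c$ is a constant. We show that they do. Our algorithm reaches distortion $(1+\epsilon)c$ by discarding $O(\epsilon^{-1}k\min\{c^2,\log k\})$ points.

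We also show that the factor $c^2/\epsilon$ is optimal. Under the Unique Games Conjecture, for all constants $c>1$ and $\gamma>1$, it is NP-hard to approximate the number of outliers within $\Omega((c^2-1)/(\gamma^2-1))$, even if distortion $\gamma c$ is allowed. In particular, no efficient algorithm achieves $O(k)$ outliers and distortion $O(c)$ with absolute constants. As a byproduct, we construct a union of two metric spaces of Euclidean distortion at most $c$ whose own distortion is $\Omega(c^2)$, matching the upper bound of Makarychev and Makarychev.
\end{abstract}

\section{Introduction}

The distortion of a metric embedding is determined by its worst pair of points. A few corrupted points can therefore hide the fact that the rest of a data set is nearly Euclidean. Sidiropoulos, Wang and Wang~\cite{SWW} proposed to find and remove such points. A metric space has a \emph{$(k,c)$-outlier embedding} into $\ell_2$ if, after the removal of at most $k$ points, it embeds with distortion at most $c$.

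Minimizing $k$ for a given $c$ is NP-hard, so one looks for bicriteria approximations. The best previous one that we know of is due to Chawla and Sheridan~\cite{CS}. Given a space with a $(k,c)$-outlier embedding, it finds an $(O(\epsilon^{-1}k\log^2k),(1+\epsilon)c)$-outlier embedding. The known hardness was a factor of $2-o(1)$, for isometric embeddings only~\cite{SWW,CS}. Chawla and Sheridan asked whether $O(k)$ outliers and distortion $O(c)$ can be achieved for constant $c$, and whether stronger lower bounds hold, in particular for non-isometric embeddings.

In this work we answer these questions. For $c\ge2$ and $\epsilon\in(0,1]$, the best ratio that an efficient algorithm can guarantee for the number of outliers, at distortion $(1+\epsilon)c$, is
\[
\Theta(c^2/\epsilon).
\]
The upper bound is unconditional, and the lower bound is a reduction from Unique Games.

\paragraph{Removing outliers from minimal obstructions.}
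The algorithm of~\cite{CS} rounds a semidefinite program (SDP). Its analysis extends the optimal embedding to a Lipschitz map on the outliers, and the approximation ratio is the square of the loss in this extension. We keep this idea, but we apply it only to a subset that has \emph{just} become too distorted. Such a subset still has distortion $O(c)$, so Kirszbraun's theorem extends the optimal embedding to it with loss $O(c)$, however many outliers it contains. The dual SDP then gives weights on the subset such that every solution must remove an $\Omega(\epsilon/c^2)$ fraction of the weight. The local ratio method~\cite{BE} turns these weights into an algorithm.

\paragraph{Hardness of approximation.}
The hard instances consist of blocks, one for each vertex of a unique game and each set $J$ of labels. A point in a block carries a long list of tuples, whose entries are indexed by the labels. Each block contains very short steps that alter only the entries indexed by $J$. If a block is kept, any good embedding must be almost invariant under these steps. When the game has a good labeling, we embed a point using the entries indexed by its vertex's label, and we discard the few blocks where $J$ contains that label. When the game has no good labeling, some nearby blocks survive whose sets $J$ cover all labels. The tuples are faces of a high-dimensional expander, so invariance under all of these steps collapses points that are far apart.

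\subsection*{Further related work}

\paragraph{Outlier embeddings.}
Other targets that have been studied include trees, ultrametrics and fixed-dimensional Euclidean space~\cite{SWW}, and the line~\cite{ChS}. More recently, Chawla, Filtser, Sheridan and Trachtenberg~\cite{CFST} obtained $O(\epsilon^{-1}k\log k)$ outliers and distortion $(32+\epsilon)c$ for probabilistic embeddings into hierarchically separated trees. Fan~\cite{Fan} gave a $5/2$-approximation for the weighted ultrametric problem.

\paragraph{Lipschitz extension and unions.}
Makarychev and Makarychev~\cite{MM} used Kirszbraun's theorem, composed with a bi-Lipschitz embedding, to show that a union of two spaces of distortion $c$ has distortion $O(c^2)$. We use the theorem in the same way. Unions of many spaces are treated in~\cite{CMMV}. Our $\log k$ bound uses only the Johnson--Lindenstrauss extension theorem~\cite{JL} and a known nearest-neighbor reduction (see~\cite{Basso}), so the new part of our upper bound is the one that does not depend on $k$. Our hard instances play a Hamming metric against its square root, as do the twisted cubes of~\cite{JLS,NR}.

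\paragraph{Unique games.}
The outer structure of our reduction follows the reductions to hypergraph vertex cover in~\cite{DGKR,KR}. We use the Unique Games Conjecture~\cite{Khot} as a black box. A recent preprint~\cite{OAI} gives a proof of the conjecture, and with it our lower bound is plain NP-hardness.

\section{Definitions and main results}

\subsection*{Outlier embeddings and distortion}

All metric spaces are finite. Numbers in the input of an algorithm are rational.

\begin{definition}
A map $\alpha:X\to\ell_2$ on a metric space $(X,d)$ has \emph{distortion at most $c$} if
\[
d(x,y)\le\|\alpha(x)-\alpha(y)\|\le c\,d(x,y)\qquad\text{for all }x,y\in X.
\]
The least $c$ for which such a map exists is $c_2(X)$. A set $K\subseteq X$ is a \emph{$c$-outlier set} if $c_2(X\setminus K)\le c$.
\end{definition}

\subsection*{Unique games}

A \emph{unique game} is a loopless multigraph $G$ together with a permutation $\pi$ of $[R]$ for each edge, read from one endpoint $u$ to the other endpoint $u'$. In the opposite direction the edge carries $\pi^{-1}$. A labeling $\ell$ of the vertices by elements of $[R]$ satisfies the edge if $\ell(u')=\pi(\ell(u))$. The \emph{value} of the game is the largest fraction of edges satisfied by a labeling. The Unique Games Conjecture (UGC) says that for all $\zeta,\delta>0$ there is an $R$ for which it is NP-hard to distinguish value at least $1-\zeta$ from value at most $\delta$.

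\subsection*{Main results}

\paragraph{Outlier embeddings.} Below, $H_k$ is the $k$th harmonic number and $C_0$ is an absolute constant.

\begin{thm}\label{thm:alg}
There is a polynomial time algorithm that, given $(X,d)$, $c\ge1$ and $\gamma>1$, finds a set $K$ and an embedding of $X\setminus K$ into $\ell_2$ with distortion at most $\gamma c$. If $X$ has a $c$-outlier set of size $k$, then
\[
|K|\le 4\cdot\frac{\gamma^2+\min\{10\gamma^2c^2,\;C_0H_k\}}{\gamma^2-1}\cdot k .
\]
In particular, $\gamma=1+\epsilon$ with $\epsilon\in(0,1]$ gives $|K|=O(\epsilon^{-1}k\min\{c^2,\log(k+1)\})$.
\end{thm}

The two terms of the minimum come from the two parts of the following extension lemma.

\begin{lem}\label{lem:ext}
Let $(U,d)$ be a metric space, $S\subseteq U$, and let $\alpha:S\to\ell_2$ be $c$-Lipschitz.
\begin{enumerate}[(a)]
\item If $c_2(U\setminus\{z\})\le D'$ for some $z\in U$, then $\alpha$ has a $\sqrt{10}\,D'c$-Lipschitz extension to $U$.
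\item If $|U\setminus S|\le k$ with $k\ge1$, then $\alpha$ has a $c\sqrt{C_0H_k}$-Lipschitz extension to $U$.
\end{enumerate}
\end{lem}

\paragraph{Hardness of approximation.} The dependence on $c$ and $\epsilon$ cannot be improved.

\begin{thm}\label{thm:hard}
Assume the UGC. Fix $c>1$, $\gamma>1$ and an integer $m\ge2$ with
\[
m\le\frac1{100}\cdot\frac{c^2-1}{\gamma^2-1}.
\]
Given a metric space $X$, it is NP-hard to distinguish between the following cases:
\begin{itemize}
\item $X$ has a $c$-outlier set of size at most $2|X|/m$;
\item every $\gamma c$-outlier set of $X$ has size greater than $|X|/16$.
\end{itemize}
Hence it is NP-hard to find an $(mk/32,\gamma c)$-outlier embedding of a space that has a $(k,c)$-outlier embedding.
\end{thm}

For $c\ge2$ and $\gamma=1+\epsilon\le2$ we have $(c^2-1)/(\gamma^2-1)\ge c^2/(4\epsilon)$, so Theorems~\ref{thm:alg} and~\ref{thm:hard} agree up to an absolute constant. For every fixed $\gamma>1$ the optimal ratio grows like $c^2$. Moreover, an algorithm that removes $O(k)$ points, with an absolute constant, cannot guarantee distortion $o(c^2)$.

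\paragraph{Unions.} The construction also shows, unconditionally, that the $O(c^2)$ bound of~\cite{MM} is tight.

\begin{cor}\label{cor:union}
For every $c\ge7$ there is a metric space $A\cup B$ with $c_2(A)\le c$, $c_2(B)\le c$ and $c_2(A\cup B)>c^2/7$.
\end{cor}

\section{SDP duality and approximation}

This section proves Theorem~\ref{thm:alg}, assuming Lemma~\ref{lem:ext}. Sums without a range are over the unordered pairs $\{x,z\}$ of distinct points of $U$.

\begin{definition}
A \emph{$D$-certificate} for $(U,d)$ consists of numbers $a_{xz},b_{xz}\ge0$ such that
\begin{equation}\label{eq:norm}
\sum a_{xz}\,d(x,z)^2=1,\qquad\sum b_{xz}\,d(x,z)^2\le D^{-2},
\end{equation}
and, for every map $F:U\to\ell_2$,
\begin{equation}\label{eq:cert}
\sum a_{xz}\|F(x)-F(z)\|^2\le\sum b_{xz}\|F(x)-F(z)\|^2 .
\end{equation}
\end{definition}

Linial, London and Rabinovich~\cite{LLR} showed that $c_2(U)^2$ is the value of an SDP, and certificates are the solutions of its dual. Condition~\eqref{eq:cert} says that the difference of two weighted Laplacians is positive semidefinite. Solving both programs to small additive error gives the following standard fact.

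\begin{lem}[\cite{LLR}]\label{lem:sdp}
Given $(U,d)$ and $1\le D<D'$ with rational squares, one can find in polynomial time either an embedding of $U$ with distortion at most $D'$, or a rational $D$-certificate for $U$.
\end{lem}

Algorithm~\ref{alg} takes a guess $k\ge1$ for the number of outliers. It uses the parameters
\[
D^2=\frac{1+\gamma^2}{2}\,c^2,\qquad D'=\gamma c,\qquad\Lambda^2=c^2\min\{10\gamma^2c^2,\;C_0H_k\}.
\]

\begin{algorithm}[h]
\caption{Finding an outlier set}\label{alg}
\begin{algorithmic}[1]
\State $r(x)\gets1$ for all $x\in X$
\Loop
\State List the points with $r(x)>0$ as $x_1,\dots,x_t$
\State Apply Lemma~\ref{lem:sdp} to each prefix $\{x_1,\dots,x_i\}$
\If{every call returns an embedding}
\State \Return $K=\{x:r(x)=0\}$ and the embedding of $\{x_1,\dots,x_t\}$
\EndIf
\State Let $U$ be the shortest prefix for which a certificate $(a,b)$ was returned
\State\label{line:y} $y(x)\gets\sum_{z\in U\setminus\{x\}}(a_{xz}+\Lambda^2b_{xz})\,d(x,z)^2$ for $x\in U$, and $y(x)\gets0$ for $x\notin U$
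\State $r\gets r-\theta y$, where $\theta$ is the largest number that keeps $r$ nonnegative
\EndLoop
\end{algorithmic}
\end{algorithm}

Write $y(T)=\sum_{x\in T}y(x)$. The key property is that a small outlier set carries a large share of these weights.

\begin{lem}\label{lem:weights}
Let $K^*$ be a $c$-outlier set of $X$ with $|K^*|\le k$. Every vector $y$ computed in line~\ref{line:y} satisfies
\[
y(X)\le A\cdot y(K^*),\qquad\text{where }A=4\cdot\frac{\gamma^2+\Lambda^2/c^2}{\gamma^2-1}.
\]
\end{lem}

\begin{proof}
Let $\alpha$ embed $S=U\setminus K^*$ with distortion at most $c$. By the choice of $U$, removing its last point leaves a set of distortion at most $\gamma c$. Also $|U\setminus S|\le k$. Both parts of Lemma~\ref{lem:ext} apply, so $\alpha$ has a $\Lambda$-Lipschitz extension $F:U\to\ell_2$.

Let $\partial$ be the set of pairs in $U$ that meet $K^*$. On the other pairs, $F$ does not contract and expands by at most $c$. So \eqref{eq:norm} and \eqref{eq:cert} give
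\[
1-\sum_{\partial}a_{xz}d(x,z)^2\le\sum a_{xz}\|F(x)-F(z)\|^2\le\sum b_{xz}\|F(x)-F(z)\|^2\le\frac{c^2}{D^2}+\Lambda^2\sum_\partial b_{xz}d(x,z)^2 .
\]
Every pair in $\partial$ contributes to $y(K^*)$ at least once, and therefore $y(K^*)\ge1-c^2/D^2$. On the other hand, $y(X)\le2(1+\Lambda^2/D^2)$ by \eqref{eq:norm}. The ratio is at most $2(D^2+\Lambda^2)/(D^2-c^2)\le A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Each round sets a new coordinate of $r$ to zero, so there are at most $|X|$ rounds. The bit length of $y$ does not depend on $r$, so the bit length of $r$ grows by only a polynomial amount per round. The returned embedding has distortion at most $\gamma c$ for every guess $k$. We run all guesses $k=1,\dots,|X|$ and keep the smallest set $K$.

If $c_2(X)\le c$, then no subset has a $D$-certificate and $K$ is empty. Otherwise let $K^*$ be a $c$-outlier set of size $k$, and consider the run with this guess. Let $\theta_i,y_i$ be the values in round $i$. The sum $\sum_i\theta_iy_i(x)$ is at most $1$ for every $x$, and it equals $1$ for $x\in K$. By Lemma~\ref{lem:weights},
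\[
|K|=\sum_i\theta_iy_i(K)\le\sum_i\theta_iy_i(X)\le A\sum_i\theta_iy_i(K^*)\le Ak.\qedhere
\]
\end{proof}

If the points have removal costs, we initialize $r$ to these costs and take $\Lambda^2=10\gamma^2c^4$. The same proof then gives the ratio $44\gamma^2c^2/(\gamma^2-1)$ for the total cost.

\section{Lipschitz extensions}

We use two classical theorems. By Kirszbraun's theorem~\cite{Kir}, a Lipschitz map from a subset of $\ell_2$ to $\ell_2$ extends to all of $\ell_2$ with the same constant. By the theorem of Johnson and Lindenstrauss~\cite{JL}, a map into $\ell_2$ from a subset of at most $k$ points of any metric space extends to the whole space, and its Lipschitz constant grows by a factor of at most $C_1\sqrt{H_k}$. Here $C_1$ is an absolute constant, which we take to be an integer. Both parts of the lemma are trivial if $|S|\le1$, so assume $|S|\ge2$.

\begin{proof}[Proof of Lemma~\ref{lem:ext}(a)]
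Let $g$ embed $U\setminus\{z\}$ with distortion at most $D'$. Let $z'$ be a nearest point to $z$ in $U\setminus\{z\}$. Using one additional coordinate, put
\[
g'(x)=\sqrt2\,(g(x),0)\quad(x\ne z),\qquad g'(z)=\sqrt2\,(g(z'),d(z,z')).
\]
For $x\ne z$ we have $d(z,z')\le d(z,x)$ and $d(z',x)\le2d(z,x)$. Hence
\[
d(z,x)^2\le2\big(d(z',x)^2+d(z,z')^2\big)\le\|g'(z)-g'(x)\|^2\le2(4D'^2+1)\,d(z,x)^2 .
\]
So $g'$ embeds $U$ with distortion at most $\sqrt{10}\,D'$. Since $g'$ does not contract, $\alpha\circ(g')^{-1}$ is $c$-Lipschitz on $g'(S)$. Extend this map by Kirszbraun's theorem and compose the extension with $g'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ext}(b)]
For $x\in U\setminus S$ let $\tilde x$ be a nearest point of $S$. There are at most $k$ such points. Extend $\alpha$ from these points to a $C_1c\sqrt{H_k}$-Lipschitz map on $U$. Let $F$ equal this map on $U\setminus S$, and let $F=\alpha$ on $S$. Only mixed pairs $x\notin S$, $z\in S$ remain to be checked, and for them
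\[
\|F(x)-F(z)\|\le C_1c\sqrt{H_k}\,d(x,\tilde x)+c\,d(\tilde x,z)\le(C_1+2)\,c\sqrt{H_k}\,d(x,z).
\]
Thus $C_0=(C_1+2)^2$ suffices.
\end{proof}

\section{Hardness of finding outlier sets}

This section proves Theorem~\ref{thm:hard} and Corollary~\ref{cor:union}. We first give the construction and state its two main properties. The following subsections prove them.

\subsection{The construction}

We need three tools, which are proved in Appendix~\ref{app}. In the first, it is important that the degree is fixed before the completeness error.

\begin{lem}\label{lem:ug}
Assume the UGC. For every $\delta>0$ there is a $\Delta$ such that for every $\zeta>0$ there is an $R$ with the following property. It is NP-hard to distinguish $\Delta$-regular unique games with $R$ labels and value at least $1-\zeta$ from those with value at most $\delta$.
\end{lem}

Let $\nu$ be the distribution of a subset of $[R]$ that contains each element independently with probability $1/m$.

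\begin{lem}\label{lem:cover}
If a family $\mathcal F$ of subsets of $[R]$ has $\nu(\mathcal F)\ge1/2$, then there are $J_1,\dots,J_{2m}\in\mathcal F$, not necessarily distinct, whose union misses at most $3m^3$ elements of $[R]$.
\end{lem}

Let $V$ be a finite set, and let $\mu$ be a distribution on $V^R$ with support $\Sigma$. Form a graph on the sets of entries of the tuples in $\Sigma$, joining two sets if they intersect. Let $d_\Sigma(\sigma,\sigma')$ be the distance in this graph between the sets of entries of $\sigma$ and $\sigma'$. We write $x\in\Sigma^N$ as $(x_{j,a})$, with $j\in[N]$ and $a\in[R]$. For $J\subseteq[R]$, let $P_J$ be conditional expectation under $\mu^N$ given all the entries $x_{j,a}$ with $a\notin J$. For $\ell_2$-valued functions on a probability space we write $\|f\|^2=\E\|f(x)\|^2$ and $\Var f=\|f-\E f\|^2$.

\begin{lem}\label{lem:hdx}
For all positive integers $R,s$ and all $c>1$, $\eta>0$, there are a set $V$ and a rational distribution $\mu$ on $V^R$, invariant under permutations of $[R]$, with the following properties.
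\begin{enumerate}[(a)]
\item If $J_1\cup\dots\cup J_s=[R]$, then for every $N$ and every $f:\Sigma^N\to\ell_2$,
\[
\Var f\le4\sum_{i=1}^s\|f-P_{J_i}f\|^2 .
\]
\item Independent samples $\sigma,\sigma'$ from $\mu$ satisfy $d_\Sigma(\sigma,\sigma')\ge c$ with probability at least $1-\eta$.
\end{enumerate}
\end{lem}

Fix $c>1$, $\eta>0$, integers $m,s,N$, and a unique game $G$ with $R$ labels. Take $\mu$ from Lemma~\ref{lem:hdx}. Let $W$ be a regular graph, with path metric $d_W$, whose random walk has all nontrivial eigenvalues in $[-\eta,\eta]$. We also require that two independent uniform vertices of $W$ be at distance at least $c$ with probability at least $1-\eta$. Any large enough member of a suitable bounded-degree expander family has both properties.

\paragraph{Points and weights.} The space $Y$ consists of all tuples $p=(u,J,x,w)$, where $u$ is a vertex of $G$, $J\subseteq[R]$, $x\in\Sigma^N$ and $w\in W^N$. The points with given $u$ and $J$ form the \emph{block} $(u,J)$. The weight of a point is its probability when $u$ and $w$ are uniform, $J\sim\nu$ and $x\sim\mu^N$, all independently.

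\paragraph{Distances.} For $p=(u,J,x,w)$ and $q=(u',J',x',w')$ define
\begin{align*}
\rho(p,q)&=\tfrac1N\,\big|\{j:(u,J,x_j,w_j)\ne(u',J',x'_j,w'_j)\}\big|,\\
\beta(p,q)&=\tfrac1N\,\big|\{j:x_j\text{ and }x'_j\text{ have disjoint sets of entries}\}\big|.
\end{align*}
Then $\beta\le\rho$, and $\rho=1$ for points in different blocks. A permutation $\pi$ of $[R]$ acts on $\Sigma^N$ by $(\pi x)_{j,\pi(a)}=x_{j,a}$. We allow three kinds of steps between distinct points $p$ and $q$.
\begin{itemize}
\item A \emph{direct step} joins any $p$ and $q$. Its length is $c\sqrt{\rho+(c^2-1)\beta}$, which lies between $c\sqrt\rho$ and $c^2\sqrt\rho$.
\item A \emph{fine step} joins $p$ and $q$ if they lie in the same block $(u,J)$ and $x_{j,a}=x'_{j,a}$ for all $j$ and all $a\notin J$. Its length is $\max\{\sqrt\rho,\;c^2\rho\}$.
\item A \emph{link} joins $p$ and $q$ if they lie in different blocks, $w_j$ is adjacent to $w'_j$ for every $j$, and $x'=\pi x$. Here either $u=u'$ and $\pi$ is the identity, or $\pi$ is the permutation of an edge from $u$ to $u'$. Its length is $1$.
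\end{itemize}
Let $d$ be the resulting shortest path metric on $Y$. Note that $d\le c^2\sqrt\rho\le c^2$.

\begin{lem}\label{lem:yes}
Let $\ell$ be a labeling of $G$. Let $S$ be the union of the blocks $(u,J)$ such that $\ell(u)\notin J$ and no violated edge has an endpoint within distance $c$ of $u$ in $G$. Then $c_2(S)\le c$.
\end{lem}

Call blocks $B_i=(u_i,J_i)$, $i=1,\dots,s$, a \emph{covering family} if there are permutations $\pi_i$ with $\bigcup_i\pi_i^{-1}(J_i)=[R]$ such that, for each $i$, either $u_i=u_1$ and $\pi_i$ is the identity, or $\pi_i$ is the permutation of an edge from $u_1$ to $u_i$.

\begin{lem}\label{lem:no}
Let $L\ge c$. Suppose that $S\subseteq Y$ contains at least half of the weight of each block of a covering family $B_1,\dots,B_s$, and that $c_2(S)\le L$. Then
\[
c^4-c^2\le(24s+1)(L^2-c^2)+o(1).
\]
Here $o(1)$ tends to $0$ as $\eta\to0$ and $N\to\infty$, at a rate that depends only on $c$, $L$ and $s$.
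\end{lem}

\subsection{Proof of the upper bound on distortion}

\begin{proof}[Proof of Lemma~\ref{lem:yes}]
Define the \emph{signature} of $(u,J,x,w)\in Y$ to be the string $(x_{j,\ell(u)})_{j\in[N]}$. Let $\beta_\ell(p,q)$ be the fraction of positions in which the signatures of $p$ and $q$ differ. Then $\beta\le\beta_\ell\le\rho$. Both $\rho$ and $\beta_\ell$ are normalized Hamming distances between strings. Concatenating scaled indicator vectors of their symbols gives a map $\Phi:Y\to\ell_2$ with
\[
\|\Phi(p)-\Phi(q)\|^2=c^2\rho(p,q)+c^2(c^2-1)\,\beta_\ell(p,q).
\]
Thus $\|\Phi(p)-\Phi(q)\|$ is at least the length of the direct step, and $\Phi$ does not contract.

For the expansion, take $p,q\in S$ and a shortest path from $p$ to $q$, of length $t$. The path may leave $S$. We must show that $\|\Phi(p)-\Phi(q)\|\le ct$. The left side is at most $c^2$, so we may assume that $t<c$. Then the path has no direct step between different blocks, and it has fewer than $c$ links. Since $p\in S$, every edge of $G$ used by these links is satisfied. So all the links preserve the signature. There are two cases.

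\emph{The path has no link.} It then stays in the block $(u,J)$ of $p$, and $\ell(u)\notin J$. A fine step therefore preserves the signature and moves $\Phi$ by $c\sqrt\rho$. A direct step moves $\Phi$ by at most $c^2\sqrt\rho$. In both cases this is at most $c$ times the length of the step, and the triangle inequality gives the bound.

\emph{The path has a link.} The other steps have total length $t'\le t-1$. A direct step of length $\lambda$ has $c^2\beta_\ell\le c^2\rho\le\lambda^2$. A fine step of length $\lambda$ has $c^2\beta_\ell\le c^2\rho\le\lambda$. The triangle inequality for $\beta_\ell$ gives $c^2\beta_\ell(p,q)\le t'^2+t'$. Hence
\[
\|\Phi(p)-\Phi(q)\|^2\le c^2+(c^2-1)(t'^2+t')\le c^2(1+t')^2\le c^2t^2.\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound on distortion}

We start with two lower bounds on $d$. Define the pseudometrics
\[
d_1(p,q)=\frac1N\sum_j\min\{d_W(w_j,w'_j),c\},\qquad d_2(p,q)=\frac cN\sum_j\min\{d_\Sigma(x_j,x'_j),c\}.
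\]

\begin{lem}\label{lem:far}
We have $d\ge d_1$ and $d\ge d_2$.
\end{lem}

\begin{proof}
It suffices to compare $d_1$ and $d_2$ with the length of each step. On a link, $d_1\le1$ and $d_2=0$. On a fine step, both are at most $c^2\rho$. On a direct step, $d_1\le c\rho\le c\sqrt\rho$. Finally, $\min\{d_\Sigma(x_j,x'_j),c\}$ is $0$ if $x_j=x'_j$, and it is at most $1$ if the two tuples share an entry. Its mean square over $j$ is thus at most $(\rho-\beta)+c^2\beta$. By Cauchy--Schwarz, $d_2$ is at most the length of the direct step.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:no}]
Let $\alpha$ embed $S$ with distortion at most $L$. A random point of a block is always drawn according to the weights.

\emph{Filling in the removed points.} For $p\in B_i$, let $\tilde p$ be a point of $S\cap B_i$ that minimizes $\rho(p,\tilde p)$, and put $h(p)=\alpha(\tilde p)$. Changing one of the $N$ independent coordinates $(x_j,w_j)$ of $p$ changes $\rho(p,\tilde p)$ by at most $1/N$. By the Efron--Stein inequality, $\rho(p,\tilde p)$ has variance at most $1/N$. It vanishes with probability at least $1/2$, so its mean is at most $\sqrt{2/N}$. Hence $\E d(p,\tilde p)^2\le c^4\sqrt{2/N}$. All distances are at most $c^2$. So for random points $p\in B_i$ and $q\in B_{i'}$, with any joint distribution,
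\begin{equation}\label{eq:avg}
\E d(p,q)^2-o(1)\le\E\|h(p)-h(q)\|^2\le L^2\,\E d(p,q)^2+o(1).
\end{equation}
Put $I_i=\pi_i^{-1}(J_i)$ and
\[
h_i(x,w)=h(u_i,J_i,\pi_ix,w),\qquad f_i(x)=\E_wh_i(x,w),\qquad g_i=h_i-f_i .
\]
The sets $I_i$ cover $[R]$, and $g_i$ is orthogonal to every function of $x$ alone. We apply \eqref{eq:avg} to three kinds of pairs.

\emph{Far pairs.} Two points of $B_i$ with the same $x$ and independent $w,w'$ have $\E d_1\ge(1-\eta)c$. Two independent points of $B_1$ have $\E d_2\ge(1-\eta)c^2$. By Lemma~\ref{lem:far} and \eqref{eq:avg},
\begin{align}
2\|g_i\|^2&\ge c^2-o(1),\label{eq:g}\\
2\Var f_1+2\|g_1\|^2&\ge c^4-o(1).\label{eq:var}
\end{align}

\emph{Fine steps.} Let $\tau=c^{-4}$. Start from a random $(x,w)$. Independently for each $j$, with probability $\tau$, resample $w_j$ and the entries of $x_j$ indexed by $I_i$, conditionally on the other entries of $x_j$. The two corresponding points of $B_i$ are equal or joined by a fine step. For them, $N\rho$ is at most a binomial variable with mean $N\tau$. Since $\max\{\tau,c^4\tau^2\}=\tau$, we get $\E d^2\le\tau+o(1)$.

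Let $Q_j$ be the orthogonal projection that averages over this resampling in position $j$. The $Q_j$ commute, and the transition operator of the whole resampling is $M=\prod_j((1-\tau)\mathrm{Id}+\tau Q_j)$. It is the identity on the range of $\prod_jQ_j$, and its other eigenvalues are at most $1-\tau$. Moreover $(\prod_jQ_j)h_i=P_{I_i}f_i$. The mean squared displacement of $h_i$ is therefore
\[
2\langle h_i,(\mathrm{Id}-M)h_i\rangle\ge2\tau\|h_i-P_{I_i}f_i\|^2=2\tau\big(\|g_i\|^2+\|f_i-P_{I_i}f_i\|^2\big).
\]
By \eqref{eq:avg},
\begin{equation}\label{eq:fine}
2\|g_i\|^2+2\|f_i-P_{I_i}f_i\|^2\le L^2+o(1).
\end{equation}
Write $\xi=L^2-c^2$. Subtracting \eqref{eq:g} gives $\|f_i-P_{I_i}f_i\|^2\le\xi/2+o(1)$.

\emph{Links.} Suppose that $B_i\ne B_1$. Take a random $(x,w)$, and let each $w'_j$ be an independent random neighbor of $w_j$. Then $(u_1,J_1,x,w)$ and $(u_i,J_i,\pi_ix,w')$ are joined by a link. The transition operator from $w$ to $w'$ has norm at most $\eta$ on functions of mean zero. Hence
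\[
L^2+o(1)\ge\E\|h_1(x,w)-h_i(x,w')\|^2\ge\|f_1-f_i\|^2+(1-\eta)\big(\|g_1\|^2+\|g_i\|^2\big).
\]
By \eqref{eq:g}, $\|f_1-f_i\|^2\le\xi+o(1)$. This also holds if $B_i=B_1$, because then $f_i=f_1$.

\emph{Combining the bounds.} Since $\mathrm{Id}-P_{I_i}$ is a contraction,
\[
\|f_1-P_{I_i}f_1\|^2\le\big(\|f_1-f_i\|+\|f_i-P_{I_i}f_i\|\big)^2\le3\xi+o(1).
\]
Lemma~\ref{lem:hdx}(a) now gives $\Var f_1\le12s\xi+o(1)$, and \eqref{eq:fine} gives $2\|g_1\|^2\le L^2+o(1)$. Substituting into \eqref{eq:var} yields $c^4\le24s\xi+L^2+o(1)$, which is the claim.
\end{proof}

\subsection{Completing the reduction}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The hypothesis says that $100m((\gamma c)^2-c^2)\le c^4-c^2$. By continuity there are $1<c_0<c$ and $L>\gamma c$ with
\begin{equation}\label{eq:slack}
(96m+1)(L^2-c_0^2)<c_0^4-c_0^2 .
\end{equation}
We use the construction with $c_0$ in place of $c$, and with $s=4m$. Fix $\eta$ and $N$ so that the error term in Lemma~\ref{lem:no} is smaller than the slack in \eqref{eq:slack}. Apply Lemma~\ref{lem:ug} with $\delta=1/(20m^6)$ to get $\Delta$, and then with $\zeta=1/(m\Delta(\Delta+1)^{\lceil c\rceil})$ to get $R$. All of these are constants, and so are $\mu$ and $W$. Thus $|Y|$ is linear in the number $n$ of vertices of $G$.

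\emph{Completeness.} Suppose that $\ell$ violates at most a $\zeta$ fraction of the edges. These edges have at most $\zeta\Delta n$ endpoints, so at most $n/m$ vertices are within distance $c_0$ of one of them. The blocks with $\ell(u)\in J$ have total weight $1/m$. By Lemma~\ref{lem:yes}, $Y$ has a $c_0$-outlier set of weight at most $2/m$.

\emph{Soundness.} Suppose that $G$ has value at most $\delta$, and let $K\subseteq Y$ have weight at most $1/16$. Call a block \emph{alive} if at least half of its weight lies outside $K$. The other blocks have total weight at most $1/8$. Call $u$ \emph{good} if the sets $J$ with $(u,J)$ alive have $\nu$-measure at least $1/2$. At least $3/4$ of the vertices are good. Since $G$ is regular, at least half of the edges have two good endpoints.

For each good $u$, Lemma~\ref{lem:cover} gives $2m$ alive blocks $(u,J)$ whose sets $J$ cover all labels outside a set $T_u$ of size at most $3m^3$. Suppose that $\pi(T_u)\cap T_{u'}\ne\emptyset$ for every edge between good vertices $u,u'$, where $\pi$ is the permutation of the edge. Choosing each label uniformly from $T_u$ would then satisfy at least a $1/(18m^6)>\delta$ fraction of the edges in expectation, which is impossible. So some such edge has $\pi(T_u)\cap T_{u'}=\emptyset$. The $4m$ blocks chosen at its endpoints form a covering family. By Lemma~\ref{lem:no} and \eqref{eq:slack}, $c_2(Y\setminus K)>L$.

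\emph{Removing weights and irrational distances.} Choose $\theta\in(0,1)$ with $(1+\theta)c_0+\theta\le c$ and $(1+\theta)\gamma c\le L$. The step lengths come from a fixed finite set of positive numbers. Round each of them up to a rational number, by a factor of at most $1+\theta$. The new shortest path metric $d'$ satisfies $d\le d'\le(1+\theta)d$. Fix a rational $\theta'>0$ that is at most $\theta$ times the least step length.

All weights are multiples of $1/(Zn)$ for some constant integer $Z$. Replace each point of weight $i/(Zn)$ by $i$ copies at mutual distance $\theta'$, and use $d'$ between copies of different points. This defines a metric space $X$ with $Zn$ points, in polynomial time.

In the completeness case, remove all copies of the outliers. Scale the embedding by $1+\theta$, and add to each remaining copy its own new coordinate, of value $\theta'/\sqrt2$. The distortion is at most $(1+\theta)c_0+\theta\le c$. In the soundness case, suppose that $X$ has a $\gamma c$-outlier set of size at most $|X|/16$. The points of $Y$ that lose all of their copies have weight at most $1/16$. Keeping one copy of every other point embeds the rest of $(Y,d)$ with distortion at most $(1+\theta)\gamma c\le L$, a contradiction.
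\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:union}]
Let $G$ be a single vertex $u$ with no edges, and take $R=s=m=2$. Let $A$ and $B$ be the blocks $(u,\{1\})$ and $(u,\{2\})$. Lemma~\ref{lem:yes}, applied with the labels $2$ and $1$, gives $c_2(A)\le c$ and $c_2(B)\le c$. The two blocks form a covering family. If $c_2(A\cup B)\le c^2/7$, then Lemma~\ref{lem:no} gives $c^4-c^2\le c^4-49c^2+o(1)$. This is false for small $\eta$ and large $N$.
\end{proof}

\section{Conclusion}

We have shown that $O(c^2k/\epsilon)$ outliers suffice for distortion $(1+\epsilon)c$, and that under the UGC this is the best possible for all constants $c\ge2$ and $\epsilon\in(0,1]$. Our bounds do not match when the slack $\gamma$ grows with $c$, or when $c$ tends to $1$. We leave the following questions open.
\begin{itemize}
\item For large $\gamma$, the optimal ratio lies between $\Omega(c^2/\gamma^2)$ and $O(c^2)$. What is it? In particular, can one remove $O(k)$ points, with an absolute constant, and achieve distortion bounded by a function of $c$?
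\item What is the optimal dependence on $\epsilon$ when $c=1$?
\item Is the factor $\log k$ needed when $c$ is allowed to grow with the input?
\end{itemize}

\appendix

\section{Tools for the reduction}\label{app}

The three lemmas are variants of known facts. We prove them in the forms that we need.

\subsection{Unique games of bounded degree}

This is the usual degree reduction by expanders; compare~\cite{DH}.

\begin{proof}[Proof of Lemma~\ref{lem:ug}]
Put $\lambda=\delta/4$. There is a $\Delta_0$, depending only on $\lambda$, such that on any number of vertices one can efficiently construct a $\Delta_0$-regular multigraph, with loops allowed, whose random walk has all nontrivial eigenvalues in $[-\lambda,\lambda]$ (see~\cite{HLW}). Start with a game for which value at least $1-\zeta$ is hard to distinguish from value at most $\delta/2$.

Replace each vertex $u$ by the cloud of pairs $(u,e)$, where $e$ is an edge at $u$, and put such an expander on each cloud. For each original edge $e=uu'$, join every expander neighbor of $(u,e)$ to every expander neighbor of $(u',e)$, with multiplicity, and give these edges the permutation $\pi_e$. The new game has only these edges. It is loopless and $\Delta_0^2$-regular. Giving each cloud the label of its original vertex shows that the value does not decrease.

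Conversely, fix a labeling of the new game. Let $p_u\in\mathbb R^R$ be the distribution of labels in the cloud of $u$. Let $q_{u,e}$ be the distribution of labels among the expander neighbors of $(u,e)$. By the eigenvalue bound, the average of $\|q_{u,e}-p_u\|_2^2$ over each cloud is at most $\lambda^2$. All these vectors have norm at most $1$, so the fraction of satisfied edges is
\[
\E_{e=uu'}\langle\pi_eq_{u,e},q_{u',e}\rangle\le\E_{e=uu'}\langle\pi_ep_u,p_{u'}\rangle+2\lambda .
\]
The last expectation is the expected fraction of original edges satisfied when labels are drawn independently from the $p_u$. So the value increases by at most $\delta/2$.
\end{proof}

\subsection{Covering the labels}

Lemma~\ref{lem:cover} is a weak form of the bound on intersecting families used in~\cite{DGKR}. We prove it by a coupling in the style of Marton~\cite{Marton}.

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
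Let $J$ have the distribution $\nu$ conditioned on $\mathcal F$. Its relative entropy with respect to $\nu$ is at most $\ln2$. Let $q_a$ be the conditional probability that $a\in J$, given $J\cap[a-1]$. The chain rule and Pinsker's inequality give $2\sum_a\E(q_a-1/m)^2\le\ln2$. So the expected number of $a$ with $q_a<1/(2m)$ is at most $2m^2\ln2$.

We generate $2m$ copies $J_1,\dots,J_{2m}$ of $J$ together, one label at a time. At label $a$, let $q_{a,i}$ be the value of $q_a$ for $J_i$. Draw a new uniform point of the circle $\mathbb R/\mathbb Z$, and put $a$ in $J_i$ if this point lies in the arc $[i/(2m),\,i/(2m)+q_{a,i})$. Each $J_i$ has the distribution of $J$, and so lies in $\mathcal F$. If $q_{a,i}\ge1/(2m)$ for all $i$, the arcs cover the circle and $a$ is in some $J_i$. The expected number of uncovered labels is therefore at most $4m^3\ln2<3m^3$.
\end{proof}

\subsection{Tuples from high-dimensional expanders}

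We use the following construction of Kaufman and Oppenheim.

\begin{thm}[\cite{KO}]\label{thm:ko}
For every $t\ge2$ and $\lambda>0$ there are an integer $Q$ and finite pure $t$-dimensional simplicial complexes with arbitrarily many vertices that have the following properties. Every vertex lies in exactly $Q$ top faces. For every face $F$ with $0\le|F|\le t-1$, weight each edge $e$ in the link of $F$ by the number of top faces containing $F\cup e$. Then the random walk on this weighted graph has second largest eigenvalue at most $\lambda$.
\end{thm}

The near-commutation of conditional expectations used below is known for such complexes (see~\cite{GLL}). The inequality for products of projections is familiar from quantum union bounds (see~\cite{Gao}).

\begin{proof}[Proof of Lemma~\ref{lem:hdx}]
Take a complex from Theorem~\ref{thm:ko} with $\lambda=1/(2sR)$ and $t=R+2sR$, and let $V$ be its vertex set. To sample $\sigma\sim\mu$, choose a uniform top face, and then a uniform ordered $R$-tuple of distinct vertices of that face. This distribution is rational and invariant under permutations.

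For (b), note that $\sigma_1$ is uniform on $V$, and that the $1$-skeleton has degree at most $tQ$. If $d_\Sigma(\sigma,\sigma')<c$, then $\sigma_1$ and $\sigma'_1$ are within distance $c+1$ in the $1$-skeleton. This has probability at most $(tQ+1)^{c+1}/|V|$, which is at most $\eta$ for large $V$.

For (a), the \emph{maximal correlation} of random variables $Z,Z'$ is the least $\kappa\ge0$ such that
\[
\Var\E[\phi(Z)\mid Z']\le\kappa^2\Var\phi(Z)\qquad\text{for all real functions }\phi.
\]
It is symmetric in $Z$ and $Z'$, since an operator and its adjoint have the same norm.

Condition on $\sigma_C$ for some $C\subseteq[R]$, and let $a,b\notin C$ be distinct. Then $(\sigma_a,\sigma_b)$ is a random edge of the weighted link of $\sigma_C$. This edge is a mixture of uniform edges of cliques on $t+1-|C|$ vertices, so the least eigenvalue of the walk is at least $-1/(t-|C|)\ge-\lambda$. Hence $\sigma_a$ and $\sigma_b$ have conditional maximal correlation at most $\lambda$.

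Next, suppose that for each $i\le r$, the variables $Z$ and $Z_i$ have maximal correlation at most $\kappa$ given any values of $Z_1,\dots,Z_{i-1}$. Each increment of the martingale $\E[\phi(Z)\mid Z_1,\dots,Z_i]$ then has mean square at most $\kappa^2\Var\phi(Z)$. So $Z$ and $(Z_1,\dots,Z_r)$ have maximal correlation at most $\kappa\sqrt r$. We apply this twice. For disjoint $A,B,C\subseteq[R]$, it shows that $\sigma_A$ and $\sigma_B$ have maximal correlation at most $\lambda\sqrt{|A||B|}\le\lambda R$ given $\sigma_C$.

Let $E_A$ denote conditional expectation given $\sigma_A$. Applying the last bound to $A\setminus B$, $B\setminus A$ and $A\cap B$ gives
\[
\|E_AE_B-E_{A\cap B}\|\le\lambda R\qquad\text{for all }A,B\subseteq[R].
\]
Put $A_i=[R]\setminus J_i$ and $T=E_{A_s}\cdots E_{A_1}$. The sets $A_i$ have empty intersection, so telescoping gives $\|T-E_\emptyset\|\le s\lambda R=1/2$. Thus $T$ fixes the constants, preserves the space of functions of mean zero, and has norm at most $1/2$ on that space. The same is then true of $T^{\otimes N}=P_{J_s}\cdots P_{J_1}$, also on $\ell_2$-valued functions.

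Finally, every orthogonal projection $P$ satisfies
\[
\|f-Pg\|^2=\|f-Pf\|^2+\|P(f-g)\|^2\le\|f-Pf\|^2+\|f-g\|^2 .
\]
Subtracting a constant, we may assume that $\E f=0$. Applying the last inequality $s$ times gives
\[
\tfrac14\|f\|^2\le\|f-P_{J_s}\cdots P_{J_1}f\|^2\le\sum_{i=1}^s\|f-P_{J_i}f\|^2.\qedhere
\]
\end{proof}

\end{document}
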